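\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}

\title{A Short Proof for Monochromatic Sums and Products of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Alweiss's theorem that $\{x,x+P_1(y),\dots,x+P_k(y),xy\}$ is partition regular, with primitive recursive bounds, over the polynomials with nonnegative integer coefficients and no constant term. The proof uses a product coloring and the pigeonhole principle. It needs the polynomial van der Waerden theorem only up to the degree of the $P_i$, so for $\{x,x+y,xy\}$ the ordinary Hales--Jewett theorem is enough.
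\end{abstract}

\section{Introduction}\label{section:introduction}

A list of expressions in $x$ and $y$ is called \emph{partition regular} over a semiring $S$ if, however $S$ is split into finitely many color classes, some choice of $x,y\in S$ puts the whole list into one class. Over $\N$, the classical examples are Schur's $\{x,y,x+y\}$ and van der Waerden's $\{x,x+y,\dots,x+ky\}$. Bergelson and Leibman \cite{bl96} extended the latter to $\{x,x+P_1(y),\dots,x+P_k(y)\}$, for integer polynomials $P_i$ vanishing at $0$.

Lists containing both $x+y$ and $xy$ are harder. Their study has been guided by Hindman's conjecture \cite{hindman} that $\{x,y,x+y,xy\}$ is partition regular over $\N$. Moreira \cite{moreira} proved that $\{x,x+y,xy\}$ is, and that $xy$ may be added to any Bergelson--Leibman pattern. The four-term pattern was later obtained for two colors by Bowen \cite{bowen2}, and over the rationals by Bowen and Sabok \cite{bowensabok}. A recent preprint \cite{openai} announces a proof of the full conjecture.

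Alweiss \cite{alweiss} strengthened Moreira's theorem in two ways, replacing the integers by formal polynomials and obtaining primitive recursive bounds. We reprove his result here.

\begin{definition}
A polynomial is \emph{good} if its coefficients are nonnegative integers and its constant term is $0$. The nonzero good polynomials in a variable $t$ form a semiring $T$. The \emph{height} of a good polynomial $p$ is $\|p\|=p(2)$, and $G_M$ denotes the set of good polynomials of height at most $M$, including $0$.
\end{definition}

Height respects sums and products. Alweiss measures $p$ instead by the maximum $\sigma$ of its degree and its coefficients. Since $\sigma\le\|p\|\le\sigma2^{\sigma+1}$, the set $G_M$ is finite, and a bound is primitive recursive for one measure exactly when it is for the other.

\begin{theorem}[Alweiss \cite{alweiss}]\label{theorem:main}
There is a primitive recursive function $N(r,m)$ with the following property. Let $P_1,\dots,P_k$ be good polynomials of height at most $m$. For every $r$-coloring of $T$ there are $x,y\in T$ such that
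\[
\{x,\ x+P_1(y),\ \dots,\ x+P_k(y),\ xy\}
\]
is monochromatic and its members have height at most $N(r,m)$. Likewise, every $r$-coloring of $\{1,\dots,N(r,m)\}$ contains a monochromatic set of this form with integers $x,y>2$.
\end{theorem}

\begin{corollary}\label{corollary:linear}
The pattern $\{x,x+y,xy\}$, and hence $\{x+y,xy\}$, is partition regular over $\N$ with primitive recursive bounds.
\end{corollary}

Our only outside input is the one Alweiss uses, namely the polynomial van der Waerden theorem with Shelah's bounds \cite{shelah02}. Some such input is unavoidable, because deleting $xy$ from Theorem~\ref{theorem:main} leaves a polynomial van der Waerden theorem with primitive recursive bounds.

The final step of our proof, like that of \cite{alweiss}, is Moreira's: among $r+1$ suitable multiples $w_0s,\dots,w_rs$ of one element $s$, two have the same color. The work lies in finding $s$ and the multipliers $w_j$. The earlier arguments choose the multipliers from first to last, and must keep enough freedom in $s$ for the choices still to come. Moreira does this with a sequence of piecewise syndetic sets, which may fail to remain piecewise syndetic when multiplied by $t$. Bowen \cite[Theorem 3.4 and Proposition 4.1]{bowentrees} gets around that obstacle by applying van der Waerden's theorem before any multiplication and recording the colors of several multiples of a point at once. His argument works for polynomials with rational coefficients, still uses piecewise syndetic sets, and states no bounds. Alweiss's finitary proof carries along a monochromatic family of multivariable polynomial shifts for each multiplier chosen so far. At every step it shrinks these families and re-expands them around a new base point.

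We choose the multipliers \emph{from last to first}. When $w_j$ is chosen, the earlier multipliers and a part of $s$ are still unknown. They are bounded in advance, however, so one product coloring handles all their possible values. Nothing then has to be preserved or repaired, and no notion of largeness is needed. The coloring we use is close to Bowen's, and reversing the order is the usual device of product arguments in Ramsey theory, as in Shelah's proof of the Hales--Jewett theorem \cite{shelah88}. Our contribution is to notice that this device replaces the inductive constructions above and gives the bounds directly.

Section~\ref{section:linear} illustrates the method by deducing Corollary~\ref{corollary:linear} from the ordinary van der Waerden theorem. Section~\ref{section:general}, which can be read on its own, proves Theorem~\ref{theorem:main}. Section~\ref{section:discussion} contains some remarks and a question.

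\section{The Linear Case over $\N$}\label{section:linear}

Let $\chi$ be an $r$-coloring of $\N$. We look for positive integers $s,w_0,\dots,w_r$ such that
\begin{equation}\label{equation:goal}
w_i^2\mid w_j\quad\text{and}\quad\chi(w_is+w_j/w_i)=\chi(w_is)\qquad\text{whenever }i<j.
\end{equation}
This suffices, because $\chi(w_is)=\chi(w_js)$ for some $i<j$, and then $x=w_is$ and $y=w_j/w_i$ make $\{x,x+y,xy\}$ monochromatic.

Let $W(c,\ell)$ be the van der Waerden number for $c$ colors and progressions of $\ell$ terms. Put $M_0=1$ and
\[
D_j=(M_j!)^2,\qquad W_j=W\big(r^{M_j(M_j+1)},\,D_j+1\big),\qquad M_{j+1}=M_j+W_j.
\]
For $j=r,r-1,\dots,0$ in turn we choose $u_j,w_j\le W_j$ as follows. Let $z=u_{j+1}+\dots+u_r$, and color each $v\in\N$ by the table
\[
\big(\chi(a(z+v+b))\big)_{1\le a\le M_j,\ 0\le b\le M_j}.
\]
There is a progression $u_j,u_j+d,\dots,u_j+D_jd$ in $\{1,\dots,W_j\}$ whose terms all have the same table. Set $w_j=D_jd$.

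Now let $s=u_0+\dots+u_r$ and take $i<j$. Both $a=w_i$ and $b=u_0+\dots+u_{j-1}$ are at most $M_j$. Hence $a^2$ divides $D_j$, and $u_j+w_j/a^2$ is a term of the progression found at step $j$. Its table agrees with that of $u_j$ in the entry $(a,b)$, which is exactly \eqref{equation:goal}. The resulting numbers $x$, $x+y$ and $xy$ are at most $2M_{r+1}^2$. This bound is primitive recursive in $r$, since $W$ is primitive recursive \cite{shelah88}.

\section{The General Case over $T$}\label{section:general}

We consider polynomials $Q(Y)$ whose coefficients lie in $\mathbb{Z}_{\ge0}[t]$. The height of such a polynomial is its value at $t=Y=2$. The following is the polynomial van der Waerden theorem for the additive semigroup $T$. At the end of the section we recall how to read it off from \cite{shelah02}.

\begin{theorem}[Bergelson--Leibman \cite{bl96,bl99}, Shelah \cite{shelah02}]\label{theorem:pvdw}
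There is a primitive recursive function $V(c,h)$ such that, for every $c$-coloring of $T$, there are $u,d\in T$ of height at most $V(c,h)$ with the following property. For every $Q(Y)$ of height at most $h$ with $Q(0)=0$, the elements $u+Q(d)$ and $u$ have the same color.
\end{theorem}

Fix $r$ and $m$, and let $\chi$ be an $r$-coloring of $T$. A polynomial $P\in G_m$ has degree at most $m$, so $P(2\lambda)\le m\lambda^m$ for all $\lambda\ge1$.

\begin{lemma}\label{lemma:step}
For every $M\ge2$ there is a number $f(M)$, a primitive recursive function of $r,m,M$ alone, for which the following holds. Given a good polynomial $z$, there are $u,w\in T$ of height at most $f(M)$ such that
\[
w\in a^2T\qquad\text{and}\qquad\chi\big(a(z+u+b)+P(w/a)\big)=\chi\big(a(z+u+b)\big)
\]
for all $a,b\in G_M$ with $a\ne0$ and all $P\in G_m$.
\end{lemma}

\begin{proof}
Let $D$ be the product of the squares of the nonzero elements of $G_M$. For $a$ and $P$ as in the statement, put
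\[
Q_{a,P}(Y)=\frac1a\,P\Big(\frac{DY}{a}\Big).
\]
Since $P(0)=0$ and $D/a^2\in\mathbb{Z}_{\ge0}[t]$, this polynomial has coefficients in $\mathbb{Z}_{\ge0}[t]$ and vanishes at $Y=0$. Its height is at most $h=m\|D\|^m$. Color each $v\in T$ by the table
\[
\big(\chi(a(z+v+b))\big)_{a,b\in G_M,\ a\ne0},
\]
which takes at most $c=r^{|G_M|^2}$ values. Theorem~\ref{theorem:pvdw} gives $u,d\in T$ such that every $u+Q_{a,P}(d)$ has the same table as $u$. Set $w=Dd$, so that $w\in a^2T$ and $aQ_{a,P}(d)=P(w/a)$. Comparing the $(a,b)$ entries of the tables of $u+Q_{a,P}(d)$ and $u$ gives the required equality. We may take $f(M)=\|D\|\,V(c,h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $M_0=2$ and $M_{j+1}=M_j+f(M_j)$. For $j=r,r-1,\dots,0$ in turn, let $u_j,w_j$ be given by Lemma~\ref{lemma:step} with $M=M_j$ and $z=u_{j+1}+\dots+u_r$ (so $z=0$ when $j=r$). Let $s=u_0+\dots+u_r$. By the pigeonhole principle there are $i<j$ with $\chi(w_is)=\chi(w_js)$. Set
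\[
x=w_is,\qquad y=w_j/w_i.
\]
Both $a=w_i$ and $b=u_0+\dots+u_{j-1}$ have height at most $f(M_0)+\dots+f(M_{j-1})\le M_j$, so the conclusion of step $j$ applies to them. As $a(z+u_j+b)=x$ at that step, it says that $y\in w_iT$ and that $\chi(x+P(y))=\chi(x)$ for all $P\in G_m$. Also $xy=w_js$ has the color of $x$. The pattern is therefore monochromatic.

The heights of $x$, $y$ and $xy$ are at most $H=M_{r+1}^2$, so we may take $N(r,m)=H+mH^m$. This is primitive recursive, since $M_{r+1}$ comes from iterating the primitive recursive map $M\mapsto M+f(M)$ exactly $r+1$ times.

Finally, given an $r$-coloring of $\{1,\dots,N(r,m)\}$, extend it to $\N$ arbitrarily. As in \cite{alweiss}, give $p\in T$ the color of $p(2)$. Evaluating the pattern above at $t=2$ gives a monochromatic pattern in $\{1,\dots,N(r,m)\}$. Each of $x$ and $y$ is a product of two elements of $T$, so $x(2),y(2)\ge4$.
\end{proof}

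This completes the argument. For the reader who wants to check the quoted bounds, we now derive Theorem~\ref{theorem:pvdw} from the polynomial Hales--Jewett theorem, in the form stated in the introduction of \cite{shelah02}.

\begin{quote}
There is a primitive recursive function $S(g,q,c)$ with the following property. Let $\Lambda$ be a set of size $q$, let $n=S(g,q,c)$, and let $E$ be the family of nonempty subsets of $\{1,\dots,n\}$ of size at most $g$. For every $c$-coloring of $\Lambda^E$ there are a nonempty set $I\subseteq\{1,\dots,n\}$ and a function $\rho\colon\{e\in E:e\not\subseteq I\}\to\Lambda$ such that one color is shared by all $\eta\in\Lambda^E$ that extend $\rho$ and whose value at $e\subseteq I$ depends only on $|e|$.
\end{quote}

Let $Q$ be as in Theorem~\ref{theorem:pvdw}. Its degree in $Y$ is at most $h$. Each power $\ell^j$ with $j\ge1$ is a nonnegative integer combination of $\binom{\ell}{1},\dots,\binom{\ell}{j}$, so there are good polynomials $\lambda_{Q,1},\dots,\lambda_{Q,h}$ with
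\[
Q(\ell t)=\sum_{i=1}^{h}\binom{\ell}{i}\lambda_{Q,i}\qquad\text{for all }\ell\in\N.
\]
Taking $\ell=h$ shows that $\|\lambda_{Q,i}\|\le h^{h+1}$. Apply Shelah's theorem with $g=h$ and $\Lambda=G_{h^{h+1}}$, giving $\eta$ the color of $t+\sum_e\eta(e)$. Put $u=t+\sum_e\rho(e)$ and $d=|I|\,t$. The extension of $\rho$ with $\eta(e)=\lambda_{Q,|e|}$ for $e\subseteq I$ has the color of $u+Q(d)$, and the extension by zeros has the color of $u$. Thus Theorem~\ref{theorem:pvdw} holds with $V(c,h)=2+2^nh^{h+1}$.

\section{Discussion and Open Problems}\label{section:discussion}

The polynomial $Q_{a,P}$ has the same degree in $Y$ as $P$. If we run Lemma~\ref{lemma:step} only for $P_1,\dots,P_k$, we therefore need Shelah's theorem only for $g=\max_i\deg P_i$, whatever the number of colors. In particular, $\{x,x+y,\dots,x+ky,xy\}$ is partition regular over $T$ with primitive recursive bounds by the case $g=1$, which is the ordinary Hales--Jewett theorem with the bounds of \cite{shelah88}. The proof in \cite{alweiss} uses polynomials of higher degree even for $\{x,x+y,xy\}$.

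Longer patterns require no extra work. With $r\ell+1$ multipliers in place of $r+1$, we find $i_0<\dots<i_\ell$ such that all the $w_{i_j}s$ have one color. Put $x_0=w_{i_0}s$ and $x_j=w_{i_j}/w_{i_{j-1}}$ for $1\le j\le\ell$. Then that color contains $x_0\cdots x_\ell$ and all the elements
\[
x_0\cdots x_i+P(x_{i+1}\cdots x_j),\qquad 0\le i<j\le\ell,\quad P\in G_m.
\]
Over $\N$, these configurations are cases of \cite[Theorem 1.4]{moreira}. As in the earlier proofs of Theorem~\ref{theorem:main} and its relatives, the color of $y$ itself is not controlled.

Gowers's bound for van der Waerden numbers \cite{gowers} shows that each step $M_j\mapsto M_{j+1}$ in Section~\ref{section:linear} costs a bounded number of exponentials. The resulting bound for $\{x,x+y,xy\}$ over $\N$ is a tower of twos of height $O(r)$. Green and Sawhney \cite{greensawhney} point out that Moreira's elementary argument for this pattern can also be made explicit using Gowers's work. For the smaller pattern $\{x+y,xy\}$ they prove the far better bound $\exp\exp(r^{50})$ for large $r$, by analytic methods. Richter and Tsinas \cite{richtertsinas} ask whether their own analytic treatment of the three-term pattern can be made effective. A concrete target is the following.

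\begin{question}
Is there an absolute constant $C$ such that every $r$-coloring of $\{1,\dots,N\}$ contains a monochromatic $\{x,x+y,xy\}$ once $N$ exceeds the $C$-fold iterated exponential of $r$?
\end{question}

\end{document}
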